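\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}

\begin{document}

\title{Stature and separability via quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang and Wise: if a finite graph of hyperbolic virtually compact special groups has quasiconvex edge groups and finite stature, then the quasiconvex subgroups of its vertex groups are separable in its fundamental group. We replace finite stature by a local condition that passes easily to quotients, and we control these quotients with one lemma about quadrilaterals.
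\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stature and the separability theorem}

\begin{definition}[Stature \cite{HW19}]\label{def:stature}
Let $\mathcal H$ be a collection of subgroups of a group $G$. For $H\in\mathcal H$, consider the infinite subgroups $H\cap C$, where $C$ is an intersection of any number of conjugates of members of $\mathcal H$. The pair $(G,\mathcal H)$ has \emph{finite stature} if, for every $H$, these subgroups fall into finitely many $H$-conjugacy classes.
\end{definition}

\begin{example}
A free-by-cyclic group $F\rtimes\mathbb Z$ has finite stature with respect to $F$, since $F$ is normal. The group $\langle a,t\mid tat^{-1}=a^2\rangle$ does not have finite stature with respect to $\langle a\rangle$, since every $\langle a^{2^j}\rangle$ occurs as an intersection. Here $\langle a\rangle$ is not separable.
\end{example}

Our purpose is to give a simpler proof of the main theorem of Huang and Wise \cite[Thm~1.3]{HW19}. The proof is in Section~\ref{sec:main}.

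\begin{thm}\label{thm:main}
Let $G$ split as a finite graph of groups, with $\mathcal V$ its collection of vertex groups. Assume that:
\begin{enumerate}
\item the vertex groups are word-hyperbolic and virtually compact special;
\item the edge groups are quasiconvex in the adjacent vertex groups;
\item $(G,\mathcal V)$ has finite stature.
\end{enumerate}
Then every quasiconvex subgroup of a vertex group is separable in $G$, and so $G$ is residually finite.
\end{thm}

\subsection{Intuitive outline of the proof}
It suffices to find arbitrarily deep finite quotients of the vertex groups that agree on the edge groups. Finite stature provides, in each vertex group, finitely many conjugacy classes of quasiconvex subgroups that are closed under infinite intersections and that match across the edges. We call this data a \emph{marking}. Once we have it, we make no further use of the Bass--Serre tree.

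Choose one large integer $n$ for the whole graph. In each minimal marked subgroup $P$, kill the intersection $P[n]$ of all subgroups of index at most $n$. Every isomorphism respects this recipe, so the two ends of an edge make the same choice. The marking descends to the quotient, where it has fewer conjugacy classes, and we repeat until the vertex groups are finite.

For the marking to descend, we must understand the kernels, the distortion and the intersections of marked subgroups in a quotient $V/K$ of a vertex group. All three are governed by relations
\[
a\,u\,b\,w\in K,
\]
where $a,b$ lie in marked subgroups and $u,w$ are shortest in their cosets of $K$. Such a relation is a quadrilateral in the quotient. Lemma~\ref{lem:quad} shows that if the sides $u$ and $w$ are far apart, or if $w=1$, then the quadrilateral can be closed up in $V$ by changing only $a$ and $b$. Since $u$ and $w$ do not change, the case $w=u^{-1}$ lifts an intersection of conjugates directly.

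\subsection{Connection to earlier work}
The strategy of repeatedly killing finite index subgroups of the smallest infinite intersections is that of Huang and Wise, and goes back to the inductions on height in \cite{AGM09,Wis21}. As in \cite{HW19}, we kill characteristic subgroups, and we rely on the Malnormal Special Quotient Theorem to keep the vertex groups special. The final passage from compatible finite quotients to separability is classical \cite{Bau63,Hem87}.

The simplification is in the inductive step. Huang and Wise control the quotient through cubical small cancellation theory, quoting results of \cite{Wis21} on superconvex cores, liftable shells, quasi-isometric embeddings and intersections of images. This requires an auxiliary system of torsion-free finite index subgroups of the vertex and edge groups. They also develop big-trees and two notions of depth, and they lift subtrees between Bass--Serre trees to see that stature stays finite while depth drops. We need none of this. Apart from the Malnormal Special Quotient Theorem, the only result we quote about quotients is the Dehn filling theorem, which says nothing about images of non-peripheral subgroups. Torsion needs no separate treatment.

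The properties of the quotient that we prove in Proposition~\ref{prop:quotient} have precedents. Parts \eqref{q:kernel} and \eqref{q:qc} correspond to \cite[Prop~4.4 and Prop~4.3]{AGM09}, and part \eqref{q:meet} has a cubical counterpart in \cite[Lem~12.10]{Wis21}. Greendlinger-type lemmas have been applied to polygons before, in \cite[Sec~6]{GM23} and \cite{DHS21}. What we add is the induction on markings, and the observation that holding two shortest sides fixed yields all three properties at once.

\section{Preliminaries}

\subsection{Quasiconvex subgroups}
A subgroup of a word-hyperbolic group is quasiconvex exactly when it is finitely generated and undistorted, and the intersection of two quasiconvex subgroups is quasiconvex \cite[Ch~III.$\Gamma$]{BH99}. The two parts of the next lemma come from \cite{KS96} and \cite{GMRS98} respectively.

\begin{lem}\label{lem:qc}
Let $A$ be an infinite quasiconvex subgroup of a word-hyperbolic group.
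\begin{enumerate}
\item\label{qc:normalizer} $A$ has finite index in its normalizer.
\item\label{qc:height} There is an upper bound on the number $m$ of distinct cosets $g_1A,\dots,g_mA$ for which $\bigcap_j g_jAg_j^{-1}$ is infinite.
\end{enumerate}
\end{lem}

\subsection{Special groups and their quotients}
Specialness enters only through the following two theorems. The first is due to Haglund and Wise \cite{HagW08}.

\begin{thm}\label{thm:qcerf}
Quasiconvex subgroups of a word-hyperbolic virtually compact special group are separable. In particular, such a group is residually finite.
\end{thm}

Subgroups $H_1,\dots,H_r$ of $V$ form an \emph{almost malnormal} collection if $H_i\cap gH_jg^{-1}$ is infinite only when $i=j$ and $g\in H_i$. The second theorem is \cite[Thm~12.2]{Wis21}; see also \cite{AGM16}.

\begin{thm}[Malnormal Special Quotient Theorem]\label{thm:msqt}
Let $V$ be word-hyperbolic and virtually compact special, and let $H_1,\dots,H_r$ be an almost malnormal collection of quasiconvex subgroups. There are finite index subgroups $\dot H_i\le H_i$ such that $V/\nclose{N_1,\dots,N_r}$ is word-hyperbolic and virtually compact special whenever each $N_i$ is a finite index normal subgroup of $H_i$ contained in $\dot H_i$.
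\end{thm}

\subsection{Background on cusped spaces}
A geodesic space is \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies within $\delta$ of the union of the other two. In such a space, local quasigeodesics are global quasigeodesics \cite[Ch~3]{CDP90}, and so long ones cannot close up. We use this in the following form.

\begin{lem}\label{lem:local}
For each $\delta>0$ there is $L>0$ with the following property. If $\gamma$ is a $1$-Lipschitz map from $[0,\ell]$ to a $\delta$-hyperbolic space, with $\ell\ge L$ and $\gamma(0)=\gamma(\ell)$, then there are $s<t\le s+L$ with $d(\gamma(s),\gamma(t))<t-s-8\delta$.
\end{lem}

Let $V$ be word-hyperbolic, and let $H_1,\dots,H_r$ be an almost malnormal collection of infinite, proper, quasiconvex subgroups. Then $V$ is hyperbolic relative to this collection \cite[Thm~7.11]{Bow12}. Choose a finite symmetric generating set $S$ of $V$ that contains generators of each $H_i$. The \emph{cusped space} $X$ of \cite{GM08} is obtained from the Cayley graph by attaching a combinatorial horoball along each coset $gH_i$. It is a locally finite graph on which $V$ acts by isometries. We regard $V$ as a set of vertices of $X$, write $d$ for the metric of $X$, and put $|g|=d(1,g)$.

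The \emph{depth} of a point of $X$ is its distance to the Cayley graph. By a \emph{horoball} we mean a component of the complement of the Cayley graph. There is one for each coset $gH_i$. Its frontier is $gH_i$ and its stabilizer is $gH_ig^{-1}$.

In the next theorem, the first conclusion is \cite[Thm~1.1]{Osi07} (see also \cite{GM08}). The second is \cite[Prop~2.3]{AGM09}, in the form given in \cite[Prop~2.2]{GM21}, which allows torsion.

\begin{thm}[Dehn filling]\label{thm:filling}
There are $\delta>0$ and a finite set $\Phi\subset V-\{1\}$ such that $X$ is $\delta$-hyperbolic and the following hold whenever $K=\nclose{N_1,\dots,N_r}$ with each $N_i\trianglelefteq H_i$ disjoint from $\Phi$:
\begin{enumerate}
\item $K\cap H_i=N_i$ for each $i$;
\item $K\backslash X$ is $\delta$-hyperbolic.
\end{enumerate}
\end{thm}

A quasiconvex subgroup of $V$ is undistorted, hence relatively quasiconvex \cite[Thm~1.5]{Hru10}. The first part of the next lemma is then definition (QC-3) of \cite{Hru10}, and the second is \cite[Prop~A.6]{MMP10}.

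\begin{lem}\label{lem:relqc}
For each quasiconvex subgroup $A\le V$ there is $R>0$ such that every geodesic $\gamma\subset X$ with endpoints in $A$ satisfies:
\begin{enumerate}
\item\label{rq:shallow} each point of $\gamma\cap V$ is within $R$ of $A$;
\item\label{rq:deep} if $\gamma$ reaches depth $R$ in a horoball $\Omega$, then $A\cap\stab(\Omega)$ is infinite.
\end{enumerate}
\end{lem}

\section{Stature, closed families and markings}

\subsection{Closed families}

\begin{definition}
A family $\F$ of infinite quasiconvex subgroups of a word-hyperbolic group $V$ is \emph{closed} if it is a union of finitely many conjugacy classes, and $A\cap B\in\F$ whenever $A,B\in\F$ have infinite intersection. A member of $\F$ is \emph{minimal} if it properly contains no other member.
\end{definition}

\begin{lem}\label{lem:minimal}
Let $\F$ be a nonempty closed family in $V$.
\begin{enumerate}
\item\label{min:exists} $\F$ has a minimal member.
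\item\label{min:contained} If $P$ is minimal, and $A\in\F$ has infinite intersection with the normalizer of $P$, then $P\le A$.
\item\label{min:malnormal} If $P_1,\dots,P_r$ represent the conjugacy classes of minimal members, then their normalizers $H_1,\dots,H_r$ form an almost malnormal collection of quasiconvex subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
An infinite strictly descending chain in $\F$ would have two conjugate terms, say $gAg^{-1}\subsetneq A$. The infinite subgroups $g^jAg^{-j}$ would then be distinct and nested, contrary to Lemma~\ref{lem:qc}.\eqref{qc:height}. This proves \eqref{min:exists}.

In \eqref{min:contained}, the subgroup $A\cap P$ is infinite by Lemma~\ref{lem:qc}.\eqref{qc:normalizer}. It therefore belongs to $\F$, and so equals $P$.

In \eqref{min:malnormal}, each $H_i$ is quasiconvex because it contains $P_i$ with finite index. If $H_i\cap gH_jg^{-1}$ is infinite, then so is $P_i\cap gP_jg^{-1}$. Minimality gives $P_i=gP_jg^{-1}$, so $i=j$ and $g\in H_i$.
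\end{proof}

\subsection{Markings}
Let $\G$ be a finite graph of groups with word-hyperbolic vertex groups $G_v$. For an oriented edge $e$ from $v$ to $v'$, we view the edge group as a subgroup $G_e\le G_v$. The reverse edge has $G_{e^{-1}}\le G_{v'}$, and there is a gluing isomorphism $\alpha_e\colon G_e\to G_{e^{-1}}$ whose inverse is $\alpha_{e^{-1}}$.

\begin{definition}
A \emph{marking} of $\G$ is a choice of a closed family $\F_v$ in each $G_v$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $G_v$, and each $G_e$ with $e$ starting at $v$, is either finite or a member of $\F_v$;
\item\label{M2} if $e$ runs from $v$ to $v'$, and $A\in\F_v$ lies in $G_e$, then $\alpha_e(A)\in\F_{v'}$.
\end{enumerate}
The \emph{size} of the marking is the sum over $v$ of the number of conjugacy classes in $\F_v$.
\end{definition}

\begin{lem}\label{lem:marking}
The graph of groups in Theorem~\ref{thm:main} has a marking.
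\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree, and identify $G_v$ with the stabilizer of a lift $\tilde v$ of $v$. Write $\fix(Y)$ for the pointwise stabilizer of $Y\subset T$. Let $\F_v$ consist of the infinite groups $\fix(Y)$, where $Y$ is a finite subtree containing $\tilde v$. This family is invariant under conjugation in $G_v$, is closed under infinite intersections, and satisfies \ref{M1}. Each member is an intersection of $G_v$ with conjugates of vertex groups, so there are finitely many conjugacy classes by finite stature.

To check \ref{M2}, write $G_e=\fix(\tilde e)$ for an edge $\tilde e$ at $\tilde v$. The map $\alpha_e$ is conjugation by some $g\in G$ that carries the other end of $\tilde e$ to $\tilde v'$. If $A=\fix(Y)$ lies in $G_e$, then $A=\fix(Y\cup\tilde e)$, and so $\alpha_e(A)=\fix(g(Y\cup\tilde e))\in\F_{v'}$.

It remains to show that $\fix(Y)$ is quasiconvex in $\stab(x)$ for every finite subtree $Y$ and every vertex $x\in Y$. As in \cite{HW19}, we induct on the number of edges. Deleting an edge $f=[x,y]$ of $Y$ leaves subtrees $Y_x\ni x$ and $Y_y\ni y$. By induction, $\fix(f)\cap\fix(Y_y)$ is quasiconvex in $\stab(y)$. It is therefore undistorted in $\fix(f)$, and hence in $\stab(x)$. Its intersection with the quasiconvex subgroup $\fix(Y_x)$ is $\fix(Y)$.
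\end{proof}

\section{Separability for marked graphs of groups}\label{sec:main}

\subsection{The size reducing quotient}
For a finitely generated group $P$, let $P[n]$ be the intersection of all subgroups of index at most $n$. This is a characteristic subgroup of finite index. Given $n$, a closed family $\F$ in $V$, and a subgroup $A\le V$, define
\[
K_A=\big\langle\, P[n] \ :\ P \text{ is a minimal member of } \F \text{ and } P\le A\,\big\rangle,\qquad K=K_V.
\]
The subgroup $K$ is normal in $V$, and a bar will denote images in $\bar V=V/K$. Since $[P:P\cap U]\le[V:U]$ for any subgroup $U\le V$, we have
\begin{equation}\label{eq:deep}
K\le U\quad\text{whenever}\quad [V:U]\le n.
\end{equation}
Thus, if $V$ is residually finite, then $K$ avoids any given finite subset of $V-\{1\}$ once $n$ is large.

\begin{prop}\label{prop:quotient}
Let $\F$ be a closed family in a word-hyperbolic virtually compact special group $V$. The following hold for all sufficiently large $n$:
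\begin{enumerate}
\item\label{q:special} $\bar V$ is word-hyperbolic and virtually compact special;
\item\label{q:kernel} $A\cap K=K_A$ for each $A\in\F$;
\item\label{q:qc} $\bar A$ is quasiconvex in $\bar V$ for each $A\in\F$;
\item\label{q:meet} if $A,C\in\F$ and $\bar A\cap\bar C$ is infinite, then $\bar A\cap\bar C$ is the image of $A\cap kCk^{-1}$ for some $k\in K$.
\end{enumerate}
\end{prop}

We first derive Theorem~\ref{thm:main} from Proposition~\ref{prop:quotient}. Normal subgroups $N_v\trianglelefteq G_v$ are \emph{compatible} if $\alpha_e(G_e\cap N_v)=G_{e^{-1}}\cap N_{v'}$ for each edge $e$ from $v$ to $v'$. In that case the $\alpha_e$ induce isomorphisms $\bar\alpha_e$ between the images of the edge groups in the groups $G_v/N_v$. We obtain a graph of groups $\bar\G$ and a homomorphism $\pi_1\G\to\pi_1\bar\G$.

\begin{cor}\label{cor:compatible}
Let $\G$ be a finite graph of word-hyperbolic virtually compact special groups that has a marking. Given finite index subgroups $U_v\le G_v$, there are compatible finite index normal subgroups $N_v\trianglelefteq G_v$ with $N_v\le U_v$.
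\end{cor}

\begin{proof}
We induct on the size of the marking. If the size is zero, then each $G_v$ is finite by \ref{M1}, and we take $N_v=1$.

Otherwise, apply Proposition~\ref{prop:quotient} to every $(G_v,\F_v)$ with the same $n$, and call the kernels $K_v$. By \eqref{eq:deep} and Theorem~\ref{thm:qcerf}, we may take $n$ so large that $K_v\le U_v$ and that $K_v$ meets each finite edge group trivially.

The $K_v$ are compatible. This is clear across an edge with finite group. If $G_e$ is infinite, then by \ref{M2}, the map $\alpha_e$ gives an inclusion-preserving bijection from the members of $\F_v$ in $G_e$ to the members of $\F_{v'}$ in $G_{e^{-1}}$. It thus matches the minimal ones. As $\alpha_e(P[n])=\alpha_e(P)[n]$, compatibility follows from Proposition~\ref{prop:quotient}.\eqref{q:kernel}.

Let $\bar\G$ be the quotient graph of groups, and let $\bar\F_v$ consist of those images of members of $\F_v$ that are infinite. By Proposition~\ref{prop:quotient}, the vertex groups of $\bar\G$ are word-hyperbolic and virtually compact special, and each $\bar\F_v$ is closed. Property \ref{M1} is inherited. For \ref{M2}, suppose $\bar C\in\bar\F_v$ lies in $\bar G_e$. By Proposition~\ref{prop:quotient}.\eqref{q:meet}, the group $\bar C=\bar G_e\cap\bar C$ is the image of some $C'\in\F_v$ with $C'\le G_e$. Hence $\bar\alpha_e(\bar C)$ is the image of $\alpha_e(C')\in\F_{v'}$.

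So $\bar\G$ has a marking. Its size is smaller, because minimal members exist by Lemma~\ref{lem:minimal}.\eqref{min:exists} and have finite images. Apply the inductive hypothesis to $\bar\G$ and the subgroups $U_v/K_v$, and take preimages in the $G_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be quasiconvex in $G_{v_0}$ and let $g\in G-Q$. Write $g$ as a reduced word $g_0e_1g_1\cdots e_mg_m$ based at $v_0$ \cite[I.5]{Ser80}. Here $e_j$ runs from $v_{j-1}$ to $v_j$, with $v_m=v_0$ and $g_j\in G_{v_j}$, and $g_j\notin G_{e_{j+1}}$ whenever $e_{j+1}=e_j^{-1}$. By Theorem~\ref{thm:qcerf}, there are finite index normal subgroups $U_v\trianglelefteq G_v$ such that $g_j\notin G_{e_{j+1}}U_{v_j}$ for each such $j$, and such that $g_0\notin QU_{v_0}$ if $m=0$.

Lemma~\ref{lem:marking} and Corollary~\ref{cor:compatible} give compatible finite index subgroups $N_v\le U_v$. They define a homomorphism $G\to\bar G$ to the fundamental group of a finite graph of finite groups, in which our word remains reduced. If $m>0$, then $\bar g$ lies outside the vertex group at $v_0$. If $m=0$, then $\bar g\notin\bar Q$ by the choice of $U_{v_0}$. So in either case $\bar g$ lies outside the finite group $\bar Q$. The group $\bar G$ is virtually free \cite[II.2.6]{Ser80}, hence residually finite, and so some finite quotient separates $\bar g$ from $\bar Q$. Thus $Q$ is separable. Taking $Q=1$ shows that $G$ is residually finite.
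\end{proof}

\subsection{Proof of Proposition~\ref{prop:quotient}}
We may assume $\F$ is nonempty. Let $P_i$ and $H_i$ be as in Lemma~\ref{lem:minimal}.\eqref{min:malnormal}. If some $H_i$ equals $V$, then $P_i$ has finite index in $V$ and lies in every $A\in\F$. In that case $K_A=K=P_i[n]$ and $\bar V$ is finite, so the proposition holds. We therefore assume each $H_i$ is proper, and let $X$ be the cusped space.

The cosets $gH_i$ correspond bijectively to the minimal members $P=gP_ig^{-1}$. We write $\Omega_P$ for the corresponding horoball, whose stabilizer is the normalizer of $P$. Let $\A$ be a finite set of representatives of the conjugacy classes in $\F$. Take $\delta$ from Theorem~\ref{thm:filling} and $L$ from Lemma~\ref{lem:local}, and take $R$ so that Lemma~\ref{lem:relqc} holds for every member of $\A$. Put $D=R+2L+2\delta$. These constants do not depend on $n$.

Each $P_i[n]$ is a finite index normal subgroup of $H_i$, and $K=\nclose{P_1[n],\dots,P_r[n]}$. For large $n$ we have $P_i[n]\le\dot H_i$, so Theorem~\ref{thm:msqt} gives conclusion~\eqref{q:special}. For large $n$ we also have:
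\begin{enumerate}[label=(\alph*)]
\item\label{n:filling} $K\backslash X$ is $\delta$-hyperbolic, and $K\cap\stab(\Omega_P)=P[n]$ for each minimal $P$;
\item\label{n:moves} $d(x,kx)>2L$ whenever $1\ne k\in K$ and $x$ has depth at most $D$.
\end{enumerate}
Indeed, \ref{n:filling} holds by Theorem~\ref{thm:filling} once $K$ avoids $\Phi$. A point of depth at most $D$ is within $D+1$ of an element of $V$, and $K$ is normal, so \ref{n:moves} holds once $K$ avoids the finitely many $g\neq 1$ with $|g|\le 2L+2D+2$. Fix such an $n$.

We begin with a version of Greendlinger's lemma. The argument is a familiar one; compare \cite[Lem~4.1]{AGM09} and \cite[Sec~6]{GM23}.

\begin{lem}[Shortening]\label{lem:shorten}
Let $1\ne z\in K$. There are points $p,q$ on a geodesic $[1,z]$, a minimal member $P$, and $h\in P[n]$, such that $p$ and $q$ lie in $\Omega_P$ at depth greater than $R+2\delta$, and
\[
d(p,q)\le L,\qquad d(p,hq)<d(p,q)-8\delta,\qquad |hz|<|z|.
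\]
\end{lem}

\begin{proof}
The geodesic has length greater than $L$ by \ref{n:moves}, and it projects to a closed path in $K\backslash X$. Lemma~\ref{lem:local} gives points $p,q$, in this order along $[1,z]$, and $h\in K$ satisfying the first two inequalities. The third follows from $|hz|\le d(1,p)+d(p,hq)+d(q,z)$.

Now $h\ne1$ and $d(q,hq)<2L$. By \ref{n:moves}, the point $q$ lies at depth greater than $D$ in some $\Omega_P$. So $p$ and $hq$ also lie in $\Omega_P$, at depth greater than $R+2\delta$. Thus $h$ stabilizes $\Omega_P$, and $h\in P[n]$ by \ref{n:filling}.
\end{proof}

Call $u\in V$ \emph{short} if $|u|\le|ku|$ for all $k\in K$. Every coset of $K$ contains a short element. Since $K$ is normal, the inverse of a short element $u$ is short, and any geodesic $[g,gu]$ with $g\in V$ projects to a geodesic of $K\backslash X$. Hence
\begin{equation}\label{eq:short}
d(x,ky)\ge d(x,y)\qquad\text{for all } x,y\in[g,gu] \text{ and } k\in K.
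\end{equation}

\begin{lem}[Closing quadrilaterals]\label{lem:quad}
Let $A,B\in\A$. Suppose $aubw\in K$, where $a\in A$ and $b\in B$, and $u$ and $w$ are short. Assume that either $w=1$, or $|kb|>|u|+|w|+L+4\delta$ for all $k\in K$. Then
\[
a'ub'w=1\qquad\text{for some } a'\in K_Aa \text{ and } b'\in K_Bb.
\]
\end{lem}

\begin{proof}
The hypotheses persist when $a$ and $b$ vary in $K_Aa$ and $K_Bb$. Choose them in these cosets so that $z=aubw$ has $|z|$ minimal, and suppose $z\neq1$. Let $p,q,P,h$ be as in Lemma~\ref{lem:shorten}. The geodesic $[1,z]$ lies within $2\delta$ of the union of four geodesic sides
\[
[1,a],\qquad [a,au],\qquad [au,aub],\qquad [aub,z].
\]
Choose $p',q'$ on these sides within $2\delta$ of $p,q$ respectively. Both lie in $\Omega_P$ at depth greater than $R$. Each of the four possibilities below gives a contradiction.

\emph{One of $p',q'$ lies on the first side.} Then $P\le A$ by Lemma~\ref{lem:relqc}.\eqref{rq:deep} and Lemma~\ref{lem:minimal}.\eqref{min:contained}, so $h\in K_A$. As $hz=(ha)ubw$ and $|hz|<|z|$, this contradicts minimality.

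\emph{One of them lies on the third side.} Translating by $(au)^{-1}$, we find in the same way that $(au)^{-1}P(au)\le B$. So $h'=(au)^{-1}h(au)$ lies in $K_B$. As $hz=au(h'b)w$, this again contradicts minimality.

\emph{Both lie on the second side, or both on the fourth.} Then \eqref{eq:short} is violated, since
\[
d(p',hq')\le d(p,hq)+4\delta<d(p,q)-4\delta\le d(p',q').
\]

\emph{One lies on the second side and one on the fourth.} Then $w\ne1$, since the fourth side has a point of positive depth. Moreover,
\[
|b|=d(au,aub)\le |u|+d(p',q')+|w|\le|u|+|w|+L+4\delta,
\]
contrary to our assumption.
\end{proof}

The remaining conclusions are invariant under conjugation, so we assume $A\in\A$.

\smallskip
\textbf{Kernels:} Clearly $K_A\le A\cap K$. Given $a\in A\cap K$, apply Lemma~\ref{lem:quad} with $B=A$ and $u=b=w=1$. We get $a'b'=1$ with $a'\in K_Aa$ and $b'\in K_A$, so $a\in K_A$. This proves \eqref{q:kernel}.

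\smallskip
\textbf{Quasiconvexity:} Let $F=\{g\in V:|g|\le R\}$ and $W=S\cup H_1\cup\dots\cup H_r$. Let $\Sigma\subset\bar A$ be the image of $A\cap FWF$. This set is finite, since $F$, $S$ and each $\bar H_i$ are finite. We show that an element of $\bar A$ of word length $\ell$ with respect to $\bar S$ is a product of at most $\ell$ elements of $\Sigma$. Then $\bar A$ is finitely generated and undistorted, which proves \eqref{q:qc}.

Let $u\in V$ be a short representative of the element, so that $|u|\le\ell$. Choose $a\in A$ with $au\in K$. Lemma~\ref{lem:quad}, with $B=A$ and $b=w=1$, shows that $u\in A$. Let $1=x_0,x_1,\dots,x_m=u$ be the successive points of $V$ on a geodesic $[1,u]$, so that $m\le\ell$. Between $x_{j-1}$ and $x_j$ the geodesic crosses one edge of the Cayley graph or one horoball, so $x_{j-1}^{-1}x_j\in W$. By Lemma~\ref{lem:relqc}.\eqref{rq:shallow} there are $a_j\in A$ within $R$ of $x_j$, and we take $a_0=1$ and $a_m=u$. Then $u$ is the product of the $m$ elements $a_{j-1}^{-1}a_j\in A\cap FWF$.

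\smallskip
\textbf{Intersections:} Let $C\in\F$, and suppose $I=\bar A\cap\bar C$ is infinite. Write $C=gBg^{-1}$ with $B\in\A$, and choose $k\in K$ so that $u=kg$ is short. Let $J\le I$ be the image of $A\cap kCk^{-1}=A\cap uBu^{-1}$.

Each $x\in I$ can be written as $x=\bar a^{-1}=\bar u\bar b\bar u^{-1}$ with $a\in A$ and $b\in B$, and then $aubu^{-1}\in K$. Balls in $X$ contain finitely many vertices, and $\bar b$ determines $x$. So for all but finitely many $x$, every element $y$ of $Kb$ has $|y|>2|u|+L+4\delta$. For these $x$, Lemma~\ref{lem:quad} with $w=u^{-1}$ gives
\[
(a')^{-1}=ub'u^{-1}\in A\cap uBu^{-1},
\]
and this element maps to $x$. Thus $I-J$ is finite. A proper subgroup of an infinite group has infinite complement, so $J=I$. This proves \eqref{q:meet} and completes the proof of Proposition~\ref{prop:quotient}. \qed

\end{document}
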